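\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[title]{appendix}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{definition}[thm]{\bf Definition}
\numberwithin{equation}{section}

\title{Misplaced mass and non-uniqueness in a cross-diffusion system with independent drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Elbar and Parker on two populations on the line which share a pressure and follow different potentials. If the populations start side by side and the drifts drive them into each other, then the segregated solution and the vanishing-viscosity solution differ. The proof follows one function, the mass lying on the wrong side of a point. The maximum principle, applied to this function, shows that a viscous limit can keep its interface only if the density vanishes there. Integrating the same function over a sublevel set rules this out. Slow, linear and fast diffusion are treated together, and the initial densities need no positive lower bound at the interface.
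\end{abstract}
\vskip .5cm

\noindent 2020 \textit{Mathematics Subject Classification.} 35K55, 35K65, 35A02, 35B50.\newline
\textit{Keywords and phrases.} cross-diffusion, non-uniqueness, vanishing viscosity, segregated solutions, maximum principle.

\section{Introduction}

Let $T>0$, and let $\rho,\mu\ge0$ be two densities on $[0,T]\times\R$ with sum $S=\rho+\mu$. This note concerns the Cauchy problem
\begin{align}
\partial_t\rho&=\partial_x\big(\rho\,\partial_xf'(S)+\rho\,\partial_xV\big), & \rho(0,\cdot)&=\rho_0,\label{eq:rho}\\
\partial_t\mu&=\partial_x\big(\mu\,\partial_xf'(S)+\mu\,\partial_xW\big), & \mu(0,\cdot)&=\mu_0,\label{eq:mu}
\end{align}
where $f'$ is a pressure law and $V,W$ are given potentials. Initially $\rho$ lives on the negative half-line, $\mu$ lives on the positive one, and their supports touch at the origin. The drifts favour a crossing of the two populations when
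\begin{equation}\label{eq:inward}
\partial_xW(0)>\partial_xV(0).
\end{equation}

Two constructions apply to such data. Santambrogio and Schulz \cite{SS} obtain a weak solution in which $\rho$ stays to the left of $\mu$. Skrzeczkowski \cite{Sk} obtains one by adding a viscosity to each equation and letting it tend to zero. Elbar and Parker \cite[Theorem 1.9]{EP} proved that under \eqref{eq:inward} these two solutions are different. Our purpose is to prove their theorem by elementary means.

\subsection{Main ideas}

Define the \emph{misplaced mass}
\begin{equation}\label{eq:G}
G(t,x)=\int_x^\infty\rho(t,y)\diff y+\int_{-\infty}^x\mu(t,y)\diff y .
\end{equation}
It vanishes at $x$ exactly when all of $\rho$ lies to the left of $x$ and all of $\mu$ lies to the right. With a viscosity $\eps\geq0$, it satisfies
\[
\partial_xG=\mu-\rho,\qquad
\partial_tG=\partial_xf'(S)\,\partial_xG+\mu\,\partial_xW-\rho\,\partial_xV+\eps\,\partial_{xx}G .
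\]
Suppose that a vanishing-viscosity solution keeps $\rho$ to the left of $\mu$. We use this equation twice.
\begin{itemize}
\item \textit{At a minimum, for $\eps>0$.} There $\rho=\mu=S/2$ and the pressure term is zero, so $\min_xG$ grows at a rate of at least $\frac12S\,\partial_x(W-V)$. In the limit this minimum stays equal to zero. Hence $S$ vanishes at the interface.
\item \textit{On a sublevel set, for $\eps=0$.} If $S$ vanishes at the interface, the pressure can only move the adjacent layers of $\rho$ and $\mu$ towards each other, and the drifts do so at a definite speed. Thus $\int(\delta-G)_+\diff x$ decreases at a rate of order $\delta$. Its initial value is $o(\delta)$, a contradiction.
\end{itemize}

\subsection{Related works}

\emph{Existence:} The model without drifts goes back to \cite{BT,GP}, and its segregated solutions to \cite{BGHP}. With independent drifts, segregated solutions were built in \cite{KM} under an ordering condition on the drifts, and in \cite{SS} in general. Solutions which allow mixing were obtained in \cite{ES,MP} for linear and fast diffusion, and in \cite{Sk} for every exponent.

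\medskip
\emph{Non-uniqueness:} The proof in \cite{EP} rests on the mixing entropy $\int(S\log S-\rho\log\rho-\mu\log\mu)\diff x$. Its production involves $\partial_x\rho-\frac\rho S\partial_xS$, whose limit has to be identified. For slow diffusion this is done in \cite[Appendix A]{EP}, with H\"older estimates and a condition on the support of $\partial_x(V-W)$. A vacuum at the interface is then excluded by the strong maximum principle, a Harnack inequality, or barriers and a comparison theorem, according to the exponent.

Independently, Carrillo, J\"ungel, Skrzeczkowski and Yao \cite{CJSY} proved non-uniqueness for $V=-x$, $W=x$ and mirror-symmetric data. They use the same entropy to show that segregation forces $S(t,0)=0$. The first moment of $\rho$ then gives a contradiction after a finite time.

\medskip
\emph{The present approach:} The plan of reducing the problem to a vacuum at the interface comes from \cite{EP,CJSY}. We replace their entropy by the minimum of $G$, which removes the need to pass to the limit in any product. Our second step is a local form of the moment computation of \cite{CJSY}. It is applied to two thin layers instead of the whole populations, and so it works for general drifts, a moving interface and arbitrarily short times. Cumulative masses are a familiar tool for this system \cite{BGHP,SS}, and the rule for differentiating a minimum is classical \cite{Da}.

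\subsection{Notations and assumptions}

The following assumptions hold throughout.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} For some $\alpha>0$, $f'(s)=\frac{\alpha}{\alpha-1}s^{\alpha-1}$ if $\alpha\ne1$, and $f'(s)=\log s$ if $\alpha=1$.
\item\label{A2} $V,W\in C^2(\R)$ have bounded first derivatives and satisfy \eqref{eq:inward}.
\item\label{A3} $\rho_0,\mu_0\in L^1(\R)\cap L^\infty(\R)$ are non-negative, $\rho_0=0$ on $(0,\infty)$, $\mu_0=0$ on $(-\infty,0)$, and
\[
\int_{-h}^0\rho_0\diff x>0,\qquad\int_0^h\mu_0\diff x>0\qquad\text{for every }h>0 .
\]
\end{enumerate}
Since $S\,\partial_xf'(S)=\partial_xS^\alpha$, the fluxes in \eqref{eq:rho}--\eqref{eq:mu} are
\[
J_\rho=\frac\rho S\,\partial_xS^\alpha+\rho\,\partial_xV,\qquad
J_\mu=\frac\mu S\,\partial_xS^\alpha+\mu\,\partial_xW,
\]
where the quotients are set to zero on $\{S=0\}$. A \emph{weak solution} is a non-negative pair in $L^\infty(0,T;L^1(\R))$, with locally integrable fluxes, which satisfies the equations and the initial conditions against test functions in $C_c^\infty([0,T)\times\R)$.

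\begin{definition}[Ordered state]
The pair $(\rho,\mu)$ is \emph{ordered} at time $t$ if, for some $\xi\in\R$, $\rho(t,\cdot)=0$ a.e.\ on $(\xi,\infty)$ and $\mu(t,\cdot)=0$ a.e.\ on $(-\infty,\xi)$. Equivalently, $G(t,\xi)=0$.
\end{definition}

The viscous system, with $S_n=\rho_n+\mu_n$ and $\eps_n>0$, is
\begin{equation}\label{eq:visc}
\begin{aligned}
\partial_t\rho_n&=\partial_x\big(\rho_n\,\partial_xf'(S_n)+\rho_n\,\partial_xV+\eps_n\partial_x\rho_n\big),\\
\partial_t\mu_n&=\partial_x\big(\mu_n\,\partial_xf'(S_n)+\mu_n\,\partial_xW+\eps_n\partial_x\mu_n\big).
\end{aligned}
\end{equation}
As in \cite[Definition 1.3 and Section 3]{EP}, its solutions are understood to be classical and non-negative, with $S_n>0$. We need this only for $t>0$.

\begin{definition}[Vanishing-viscosity solution]\label{def:vv}
A bounded weak solution with $\partial_xS^\alpha\in L^2((0,T)\times\R)$ is a \emph{vanishing-viscosity solution} if there are solutions of \eqref{eq:visc}, with $\eps_n\to0$, such that:
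\begin{enumerate}[label=(VV\arabic*),leftmargin=*]
\item\label{vv1} $\rho_n\rightharpoonup\rho$ and $\mu_n\rightharpoonup\mu$ weakly in $L^1((0,T)\times\R)$;
\item\label{vv2} $S_n$ is bounded in $L^\infty(0,T;L^1(\R)\cap L^\infty(\R))$, and $\partial_xS_n^\alpha$, $\eps_n\partial_x\rho_n$, $\eps_n\partial_x\mu_n$ are bounded in $L^2((0,T)\times\R)$.
\end{enumerate}
\end{definition}
For such a solution $S(t,\cdot)$ has a continuous representative for a.e.\ $t$, and point values of $S$ refer to it.

\medskip
The two constructions named in the main theorem are the only results that we quote.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} \cite[Theorem 1.3 and Proposition 3.1]{Sk}. Let $\alpha>0$, let $V,W$ have bounded first and second derivatives, and let $\rho_0,\mu_0\in L^1\cap L^\infty$ be non-negative with finite first moments. Then a sequence of solutions of \eqref{eq:visc} satisfies \ref{vv1}--\ref{vv2}, and its limit is a bounded weak solution with $\partial_xS^\alpha\in L^2$. (The pressure in \cite{Sk} is $f'/\alpha$; a rescaling of time removes the factor.)
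\item\label{E2} \cite[Definition 3.1 and Theorem 3.5]{SS}. Let $\alpha>\frac13$, let $V,W$ be Lipschitz, and let $\rho_0,\mu_0$ be segregated probability densities with finite second moments and $\int f(\rho_0+\mu_0)\diff x<\infty$. Then there is a weak solution of the form
\[
\rho=S\,\one_A(F),\qquad\mu=S\,\one_{[0,2]\setminus A}(F),\qquad F(t,x)=\int_{-\infty}^xS(t,y)\diff y,
\]
where the set $A\subset[0,2]$ does not depend on time.
\end{enumerate}

\subsection{Main results}

The first statement does not use either construction.

\begin{thm}[Vanishing-viscosity solutions]\label{thm:vv}
Assume \ref{A1}--\ref{A3} and let $\tau\in(0,T]$. No vanishing-viscosity solution is ordered for almost every $t\in(0,\tau)$.
\end{thm}

The theorem of Elbar and Parker follows from it.

\begin{thm}[Non-uniqueness for general initial data]\label{thm:main}
Assume \ref{A1}--\ref{A3} with $\alpha>\frac13$. Let $\rho_0,\mu_0$ be probability densities with finite second moments and $\int f(\rho_0+\mu_0)\diff x<\infty$. Then the segregated solution of \cite{SS} and the vanishing-viscosity solution of \cite{Sk} are two distinct weak solutions of \eqref{eq:rho}--\eqref{eq:mu}. They already differ on $(0,\tau)\times\R$ for every $\tau\in(0,T]$.
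\end{thm}

\begin{remark}
These hypotheses follow from those of \cite[Theorem 1.9]{EP}. That theorem also asks for $\partial_x(V-W)\in C_c^\infty(\R)$ and for positive lower bounds on $\rho_0$ and $\mu_0$ next to the origin. Both statements take the existence of the two solutions from \cite{SS,Sk}. In particular, the bound on $\partial_{xx}V,\partial_{xx}W$ in \ref{E1}, which is left implicit in \cite{EP}, is understood whenever the solution of \cite{Sk} is invoked. Our argument makes no other use of it.
\end{remark}

The loss of order is a true overlap, and cannot be a rearrangement into several segregated layers. This complement is not needed for Theorem \ref{thm:main}.

\begin{corollary}[Overlap]\label{cor:overlap}
Assume \ref{A1}--\ref{A3}. Every vanishing-viscosity solution satisfies $\int_0^\tau\int_\R\rho\mu\diff x\diff t>0$ for every $\tau\in(0,T]$.
\end{corollary}

\subsection{Contents of the paper}
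Section \ref{sec:G} derives the equation for $G$. Section \ref{sec:vv} contains the argument at the minimum. Section \ref{sec:main} contains the argument on sublevel sets and the proofs of both theorems. Corollary \ref{cor:overlap} is proved in Appendix \ref{app}.

\section{The misplaced mass}\label{sec:G}

From now on $(\rho,\mu)$ is a vanishing-viscosity solution. Put
\[
R(t,x)=\int_x^\infty\rho(t,y)\diff y,\qquad M(t,x)=\int_{-\infty}^x\mu(t,y)\diff y,\qquad G=R+M .
\]
Define $R_n,M_n,G_n$ in the same way from $(\rho_n,\mu_n)$, and $R_0,M_0,G_0$ from the initial data.

\begin{lemma}\label{lem:G}
The functions $R,M$ are continuous on $[0,T]\times\R$ and are the locally uniform limits of $R_n,M_n$. The fluxes $J_\rho,J_\mu$ belong to $L^2((0,T)\times\R)$, and
\begin{equation}\label{eq:RM}
R(t)=R_0-\int_0^tJ_\rho\diff s,\qquad M(t)=M_0+\int_0^tJ_\mu\diff s .
\end{equation}
Moreover, pointwise for $0<t<T$,
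\begin{equation}\label{eq:Gn}
\partial_tG_n=(\mu_n-\rho_n)\,\partial_xf'(S_n)+\mu_n\,\partial_xW-\rho_n\,\partial_xV+\eps_n\partial_{xx}G_n .
\end{equation}
\end{lemma}

\begin{proof}
The fluxes are in $L^2$ by Definition \ref{def:vv} and \ref{A2}. For $\theta\in C_c^\infty([0,T))$, the weak formulation says that the function
\[
x\mapsto\int_0^T\big(\theta J_\rho-\theta'R\big)\diff t-\theta(0)R_0(x)
\]
is constant. Its mean over $(k,k+1)$ tends to zero as $k\to+\infty$, so it vanishes. This gives \eqref{eq:RM} for $R$; for $M$, let $k\to-\infty$. In the same way, $-\partial_tR_n$ and $\partial_tM_n$ are the two fluxes in \eqref{eq:visc}, which gives \eqref{eq:Gn}.

By \ref{vv2}, $R_n$ and $\partial_xR_n$ are bounded in $L^\infty$, and $\partial_tR_n$ is bounded in $L^2$. Comparing $R_n$ with its mean over $(x,x+h)$, we get
\[
|R_n(t,x)-R_n(s,x)|\le Ch+Ch^{-1/2}|t-s|^{1/2}\qquad\text{for every }h>0 .
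\]
So the $R_n$ are equicontinuous on $[0,T]\times\R$, and \ref{vv1} identifies their limit as $R$. The same holds for $M_n$.
\end{proof}

We now fix four constants. By \eqref{eq:inward} there are $r,\kappa>0$ such that
\begin{equation}\label{eq:kappa}
\min_I\partial_xW-\max_I\partial_xV\ge\kappa,\qquad I=[-r,r].
\end{equation}
By \ref{A3} and continuity, there are $\delta_0>0$ and $\tau_0\in(0,T)$ such that $R(t,-r)\ge\delta_0$ and $M(t,r)\ge\delta_0$ for $t\le\tau_0$. Since $R$ is non-increasing and $M$ is non-decreasing in $x$,
\begin{equation}\label{eq:loc}
G(t,x)\ge\delta_0\qquad\text{for }|x|\ge r,\quad 0\le t\le\tau_0 .
\end{equation}

\section{Vanishing viscosity}\label{sec:vv}

The viscosity enters the proof through the following proposition.

\begin{proposition}[Order forces a vacuum]\label{prop:vacuum}
Let $\tau\in(0,\tau_0]$, and suppose that $(\rho,\mu)$ is ordered for a.e.\ $t\in(0,\tau)$. Then
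\begin{equation}\label{eq:vacuum}
\text{for a.e. }t\in(0,\tau)\text{ there is }\xi\in I\text{ such that }G(t,\xi)=S(t,\xi)=0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:loc} and continuity, $\min_IG(t,\cdot)=0$ for every $t\in[0,\tau]$. Let
\[
m_n(t)=\min_IG_n(t,\cdot)=G_n(t,x_n(t)).
\]
By Lemma \ref{lem:G}, $m_n\to0$ uniformly on $[0,\tau]$. By \eqref{eq:loc}, for large $n$ all the points $x_n(t)$ are interior to $I$. At these points $\partial_xG_n=0$ and $\partial_{xx}G_n\ge0$, and in particular $\rho_n=\mu_n=S_n/2$.

The function $m_n$ is locally Lipschitz on $(0,\tau]$. Let $t$ be a point where it is differentiable. Then $s\mapsto G_n(s,x_n(t))-m_n(s)$ is minimal at $s=t$, so \eqref{eq:Gn} and \eqref{eq:kappa} give
\begin{equation}\label{eq:key}
m_n'(t)=\partial_tG_n(t,x_n(t))\ge\frac\kappa2\,S_n(t,x_n(t))\ge0 .
\end{equation}
Hence $\|m_n'\|_{L^1(0,\tau)}\le m_n(\tau)\to0$. Along a subsequence, $m_n'(t)\to0$ for a.e.\ $t$. By Fatou's lemma and \ref{vv2}, along this subsequence we also have $\liminf_n\|\partial_xS_n^\alpha(t,\cdot)\|_{L^2(\R)}<\infty$ for a.e.\ $t$.

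Fix $t$ with both properties. Along a further subsequence, $x_n(t)$ tends to some $\xi\in I$, and $S_n^\alpha(t,\cdot)$ is bounded in $H^1(I)$ and converges uniformly on $I$. So $S_n(t,\cdot)$ converges uniformly on $I$. Its limit is $S(t,\cdot)$, because its primitive $M_n-R_n$ converges to $M-R$. Therefore $G(t,\xi)=\lim m_n(t)=0$ and, by \eqref{eq:key}, $S(t,\xi)=\lim S_n(t,x_n(t))=0$.
\end{proof}

\section{Non-uniqueness for general initial data}\label{sec:main}

\subsection{Interface persistence}

The next step uses only the limit equation.

\begin{proposition}[A vacuum cannot last]\label{prop:novacuum}
Property \eqref{eq:vacuum} fails for every $\tau\in(0,\tau_0]$.
\end{proposition}

\begin{proof}
Suppose that it holds. For $0<\delta<\delta_0$, set
\[
E(t)=\int_I\big(\delta-G(t,x)\big)_+\diff x .
\]
By \eqref{eq:RM} and the chain rule, $E$ is absolutely continuous on $[0,\tau]$, and for a.e.\ $t$
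\[
-E'(t)=\int_{\{G(t,\cdot)<\delta\}}(J_\mu-J_\rho)\diff x .
\]
Fix such a $t$, for which also $S^\alpha(t,\cdot)\in H^1(I)$ and there is a point $\xi$ as in \eqref{eq:vacuum}. We omit $t$ from the notation. Since $G(\xi)=0$, we have $G(x)=\int_x^\xi\rho$ for $x\le\xi$ and $G(x)=\int_\xi^x\mu$ for $x\ge\xi$. By \eqref{eq:loc}, the set $\{G<\delta\}$ is thus an interval $(a,b)\subset I$ containing $\xi$, with
\[
\int_a^\xi\rho\diff x=\int_\xi^b\mu\diff x=\delta .
\]
Now $\mu=0$ on $(a,\xi)$, $\rho=0$ on $(\xi,b)$, and $\partial_xS^\alpha=0$ a.e.\ on $\{S=0\}$. Hence
\begin{align*}
-E'&=\int_\xi^b\big(\partial_xS^\alpha+\mu\,\partial_xW\big)\diff x-\int_a^\xi\big(\partial_xS^\alpha+\rho\,\partial_xV\big)\diff x\\
&\ge S^\alpha(a)+S^\alpha(b)-2S^\alpha(\xi)+\kappa\delta\ \ge\ \kappa\delta,
\end{align*}
by \eqref{eq:kappa} and $S(\xi)=0$. Integrating over $(0,\tau)$ and using $E(\tau)\ge0$, we find
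\[
\kappa\tau\le\frac{E(0)}\delta\le\big|\{x\in I:G_0(x)<\delta\}\big| .
\]
By \ref{A3}, $G_0(x)>0$ for $x\ne0$. The right-hand side therefore tends to zero with $\delta$, which is a contradiction.
\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:vv}]
We may decrease $\tau$ so that $\tau\le\tau_0$. If the solution were ordered for a.e.\ $t\in(0,\tau)$, Proposition \ref{prop:vacuum} would give \eqref{eq:vacuum}, contrary to Proposition \ref{prop:novacuum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For data satisfying \ref{A3}, the set in \ref{E2} is $A=[0,1]$. The solution of \cite{SS} is therefore ordered for a.e.\ $t$: take any $\xi$ with $F(t,\xi)=1$. By \ref{E1}, the solution of \cite{Sk} satisfies Definition \ref{def:vv}. By Theorem \ref{thm:vv}, it fails to be ordered on a subset of $(0,\tau)$ of positive measure, for every $\tau\in(0,T]$. So the two solutions differ on $(0,\tau)\times\R$.
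\end{proof}

\appendix

\section{From loss of order to overlap}\label{app}

We count the pairs of particles that are in the wrong order, much as in Glimm's interaction potential \cite{Gl}.

\begin{proof}[Proof of Corollary \ref{cor:overlap}]
By Lemma \ref{lem:G}, the functions $\rho(t)=-\partial_xR(t)$ and $\mu(t)=\partial_xM(t)$ are defined for every $t$. They are bounded in $L^1\cap L^\infty$ and weakly continuous in $t$ with values in $L^2(\R)$. Let
\[
N(t)=\int_\R\rho(t)M(t)\diff x=\iint_{y<x}\rho(t,x)\,\mu(t,y)\diff y\diff x .
\]
Then $N(0)=0$ and, by Fubini's theorem,
\[
N(t)-N(s)=\int_\R\rho(t)\big(M(t)-M(s)\big)\diff x+\int_\R\mu(s)\big(R(t)-R(s)\big)\diff x .
\]
By \eqref{eq:RM}, $N$ is absolutely continuous, and for a.e.\ $s$ the difference quotients of $M$ and $R$ converge strongly in $L^2(\R)$. Hence, for a.e.\ time,
\[
N'=\int_\R(\rho J_\mu-\mu J_\rho)\diff x=\int_\R\rho\mu\,\partial_x(W-V)\diff x .
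\]
If $\rho\mu=0$ a.e.\ on $(0,\tau)\times\R$, then $N=0$ on $[0,\tau]$. For each such $t$, the intermediate value theorem gives $\xi$ with $R(t,\xi)=M(t,\xi)$, and
\[
0=N(t)\ge R(t,\xi)\,M(t,\xi)=\tfrac14\,G(t,\xi)^2 .
\]
The solution is thus ordered on $(0,\tau)$, contrary to Theorem \ref{thm:vv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGHP} M.~Bertsch, M.~E.~Gurtin, D.~Hilhorst and L.~A.~Peletier, \emph{On interacting populations that disperse to avoid crowding: preservation of segregation}, J. Math. Biol., 23 (1985), pp.~1--13.

\bibitem{BT} S.~N.~Busenberg and C.~C.~Travis, \emph{Epidemic models with spatial spread due to population migration}, J. Math. Biol., 16 (1983), pp.~181--198.

\bibitem{CJSY} J.~A.~Carrillo, A.~J\"ungel, J.~Skrzeczkowski and Y.~Yao, \emph{Non-uniqueness of weak solutions to cross-diffusion systems with advection}, arXiv:2606.25783 (2026).

\bibitem{Da} J.~M.~Danskin, \emph{The theory of max-min, with applications}, SIAM J. Appl. Math., 14 (1966), pp.~641--664.

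\bibitem{EP} C.~Elbar and G.~Parker, \emph{Interfaces and non-uniqueness in a cross-diffusion system with independent drifts}, arXiv:2606.25781 (2026).

\bibitem{ES} C.~Elbar and F.~Santambrogio, \emph{A cross-diffusion system with independent drifts and fast diffusion}, arXiv:2510.07937 (2025).

\bibitem{Gl} J.~Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math., 18 (1965), pp.~697--715.

\bibitem{GP} M.~E.~Gurtin and A.~C.~Pipkin, \emph{A note on interacting populations that disperse to avoid crowding}, Quart. Appl. Math., 42 (1984), pp.~87--94.

\bibitem{KM} I.~Kim and A.~R.~M\'esz\'aros, \emph{On nonlinear cross-diffusion systems: an optimal transport approach}, Calc. Var. Partial Differential Equations, 57 (2018), Paper No.~79.

\bibitem{MP} A.~R.~M\'esz\'aros and G.~Parker, \emph{Existence theory for a cross-diffusion system with independent drifts: mixing dynamics}, arXiv:2603.18770 (2026).

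\bibitem{SS} F.~Santambrogio and S.~M.~Schulz, \emph{Segregated solutions of a degenerate cross-diffusion system with drifts}, arXiv:2606.16367 (2026).

\bibitem{Sk} J.~Skrzeczkowski, \emph{Global solutions to cross-diffusion systems with independent advections in one dimension}, arXiv:2603.20153 (2026).

\end{thebibliography}

\end{document}
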